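\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\renewcommand{\phi}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Non-existence for the conformal constraint equations]
{Non-existence for the conformal constraint equations with positive mean
curvature on asymptotically hyperbolic manifolds}
\author{Claude}
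\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conformal method does not parametrize asymptotically
hyperbolic vacuum initial data with positive mean curvature. Given a
conformal class and a positive mean curvature $\tau$, the conformal
constraint equations are solvable for every background metric in the class
and every TT-tensor if and only if $\tau$ is constant. When instead the
metric and the TT-tensor are given, there is always a positive $\tau$,
constant outside a small ball, for which they have no solution. Outside the
conformal class of hyperbolic space, non-existence is generic far from
constant mean curvature. All these failures persist under perturbation of
the mean curvature and of the TT-tensor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a manifold of dimension $n\geq3$. The conformal method seeks
solutions $(\widehat g,\widehat K)$ of the vacuum Einstein constraint
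equations on $M$ in the form
\[
 \widehat g=\phi^{N-2}g,\qquad
 \widehat K=\frac{\tau}{n}\,\widehat g+\phi^{-2}(\sigma+LW),\qquad
 N:=\frac{2n}{n-2}.
\]
The \emph{seed data} are the metric $g$, the mean curvature $\tau$ and a
TT-tensor $\sigma$, i.e. a symmetric, trace-free and divergence-free
2-tensor. The operator $LW=\mathcal L_Wg-\frac2n(\divg W)g$ is the conformal
Killing operator. If we put $a:=\frac{4(n-1)}{n-2}$, $\kappa:=\frac{n-1}{n}$
and $\Delta_L:=\divg L$, the unknowns $\phi>0$ and $W$ must satisfy
\begin{subequations}\label{eqCE}
\begin{align}
 -a\Delta\phi+\scal\,\phi+\kappa\tau^2\phi^{N-1}&=|\sigma+LW|^2\phi^{-N-1},\label{eqLich}\\
 \Delta_LW&=\kappa\,\phi^Nd\tau.\label{eqVector}
\end{align}
\end{subequations}
See \cite{BartnikIsenberg} for background. The basic question is whether
the seed data can be chosen freely.

On asymptotically hyperbolic manifolds, the answer is yes when $\tau$ is
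constant \cite{AnderssonChrusciel}. Solutions also exist when $d\tau$ is
small in a sense that depends on $g$ \cite{IsenbergPark}, and more generally
when $\tau>0$ and a family of limit equations has no non-zero solution
\cite{GicquaudSakovich}. Gicquaud \cite{Gicquaud} settled the Lichnerowicz
equation \eqref{eqLich} taken alone: it is solvable exactly when the zero set
of $\tau$ has positive local Yamabe invariant. For $\tau>0$ this condition is
void, each of the two equations is uniquely solvable on its own, and to our
knowledge no obstruction to solving the coupled system was known. Castillon
and Nguyen \cite{CastillonNguyen} recently solved it on hyperbolic space for
$\sigma=0$ and every radial $\tau>0$. They took this as evidence that the
method remains viable in this setting for arbitrary mean curvature.

We prove that it does not, on any asymptotically hyperbolic manifold.
Throughout the paper $\tau$ is positive.
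\begin{itemize}
\item Fix the conformal class and $\tau$. Then \eqref{eqCE} is solvable for
all $g$ in the class and all $\sigma$ \emph{if and only if $\tau$ is constant}
(Theorem \ref{thmA}). So no condition of closeness to a constant can ensure
existence for all representatives of a conformal class.
\item Fix a metric $g$ that is not conformal to the hyperbolic one. For every
Morse defining function $\rho$ and every $\gamma>0$, there is no solution with
$\tau=n\exp(\lambda\rho^\gamma)$ and $\lambda$ large, both for $\sigma=0$ and
for $\sigma$ in an open dense set (Theorem \ref{thmB}). By
\cite{CastillonNguyen}, hyperbolic space is a true exception.
\item Fix any $g$, the hyperbolic metric included, and any $\sigma$. There is
no solution for some $\tau\geq n$ that equals $n$ outside an arbitrarily small
ball (Theorem \ref{thmC}).
\end{itemize}
In each case non-existence holds on a neighborhood of $(\tau,\sigma)$.
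Moreover, for these pairs $(g,\tau)$, there is no TT-tensor at all for which
\eqref{eqCE} has a unique and non-degenerate solution (Proposition
\ref{propStable}).

The earlier non-existence results that we know for the coupled system with
$\sigma\not\equiv0$ concern closed manifolds. They include Maxwell's
symmetric data with sign-changing $\tau$ \cite{MaxwellModel}, obstructions due
to conformal Killing fields \cite{HMM,CastillonNguyen}, and the numerical
study \cite{DHKM}. The closest to ours is due to Nguyen \cite{Nguyen}, building
on \cite[Proposition 1.6]{DGH}. He excludes solutions for
$(g,\tau^\lambda,t\sigma)$, with $\lambda$ and $t$ large, when
$|L(d\tau/\tau)|\leq c|d\tau/\tau|^2$ and $\sigma$ vanishes near the critical
set of $\tau$. The first hypothesis is not generic; for instance it forbids
non-degenerate saddle points. Theorem \ref{thmD} obtains non-existence on
closed manifolds for every Morse function $\tau>1$ and every
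$\sigma\not\equiv0$.

From \cite{DGH,Nguyen} we borrow the limit equation and the idea of testing
\eqref{eqVector} against a vector field $X$ with $d\tau(X)\geq0$. There, $X$ is
the gradient of $\log\tau$, and our main task is to build better fields. For
Theorem \ref{thmA} we use that a conformal change of $g$ amounts to a change of
densitized lapse \cite{MaxwellCTS}, which acts in \eqref{eqVector} as the
inverse of an elastic stiffness. We make a few balls and the thin wires joining
them very stiff. Structures of this type are familiar in homogenization, see
e.g. \cite{CamarSeppecher}.

Section \ref{secPrelim} collects the linear theory. Section \ref{secLimit}
deals with the limit equation and the stability of non-existence. Theorem
\ref{thmA} is proven in Section \ref{secMain}, and the results for a fixed
metric in Section \ref{secFixed}.

\section{Asymptotically hyperbolic manifolds and the vector Laplacian}
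\label{secPrelim}
Let $\Mbar$ be a compact connected manifold with non-empty boundary
$\partial M$ and interior $M$, and let $\rho$ be a smooth defining function
for $\partial M$. We call $g$ \emph{asymptotically hyperbolic} when
$\gbar:=\rho^2g$ extends to a smooth metric on $\Mbar$ with
$|d\rho|_{\gbar}=1$ along $\partial M$. We use the weighted H\"older spaces
$C^{k,\alpha}_\beta$, $C^k_\beta$ and the weighted local Sobolev spaces
$X^{k,p}_\beta$ of \cite{Lee,GicquaudSakovich}. The weight $\beta$ corresponds
to a $g$-norm of order $\rho^\beta$. The function $\rho^\beta$ is integrable
when $\beta>n-1$.

\medskip
\noindent\textsc{Notation:} We fix $\alpha,\delta\in(0,1)$ and $p>n^2$, and set
$M_t:=\{0<\rho<t\}$. Seed data $(g,\tau,\sigma)$ are smooth on $M$ and satisfy
$\tau>0$, $\tau-n\in C^1_\delta$ and $\sigma\in C^0_\delta$. As $\delta$ is
arbitrary, all rates of decay are covered. A \emph{solution} is a smooth pair
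$(\phi,W)$ satisfying \eqref{eqCE}, with $\phi>0$, $\phi\to1$ at infinity and
$|W|$ bounded. Tensors denoted by $A$, $B$, $\Theta$ are symmetric and
trace-free. Integrals are taken over $M$ with respect to $d\mu^g$ unless
otherwise indicated.
\medskip

We rely on four known facts.
\begin{enumerate}
\item[(F1)] For $\beta\in(-1,n)$, the operator $\Delta_L$ is an isomorphism
from $C^{k+2,\alpha}_\beta$ to $C^{k,\alpha}_\beta$ and from $X^{2,p}_\beta$ to
$X^{0,p}_\beta$. On $\cH:=W^{1,2}(M,TM)\subset L^N$, the scalar product
$(Y,Z):=\int\<LY,LZ\>$ defines an equivalent norm, which we denote by $\|Y\|$.
See \cite{Lee} and \cite[Appendices A and B]{GicquaudSakovich}. In particular
$W\in X^{2,p}_\delta\subset C^1_\delta$ for every solution.
\item[(F2)] If $\sigma+LW$ is replaced by any $A\in C^0_\delta$, Equation
\eqref{eqLich} has a unique positive solution tending to $1$, and
$\phi-1\in X^{2,p}_\delta$. See \cite[Theorem 5.2]{Gicquaud} and
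\cite[Proposition 3.6]{GicquaudSakovich}.
\item[(F3)] On a bounded Lipschitz domain $U$ we have Korn's inequality
$\|Y\|_{W^{1,2}(U)}\leq C(\|LY\|_{L^2(U)}+\|Y\|_{L^2(U)})$. See \cite{Dain} for
the Euclidean metric; the general case follows by freezing the coefficients.
By compactness, $Y$ is at $W^{1,2}(U)$-distance at most $C\|LY\|_{L^2(U)}$ from
the conformal Killing fields of $U$.
\item[(F4)] $\nabla^3V$ is a universal linear expression in $\nabla^2LV$,
$\mathrm{Riem}\otimes\nabla V$ and $\nabla\mathrm{Riem}\otimes V$
\cite{ChristodoulouOMurchadha}.
\end{enumerate}
By (F4), the 2-jet of $V$ obeys a linear ODE along curves once $LV$ is given.
Hence the conformal Killing fields of $M$ form a finite dimensional space $\fc$,
and they extend smoothly to $\Mbar$. Such a field is zero if it vanishes on a
piece of hypersurface, because its 2-jet then vanishes there. Also, if $V$ is
defined off a point and $LV$ extends smoothly across that point, then $V$ has
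bounded 2-jet near it, so $V$ extends smoothly by ellipticity.

If $g'=\psi^{N-2}g$, then
\begin{equation}\label{eqCovariance}
 L'Y=\psi^{N-2}LY,\qquad \divg'(\psi^{-2}A)=\psi^{-N}\divg A,\qquad
 |\psi^{-2}A|_{g'}=\psi^{-N}|A|_g.
\end{equation}
So $|LY|$ is conformally invariant and, as 1-forms,
\begin{equation}\label{eqDeltaBar}
 \Delta_LY=\rho^n\divg_{\gbar}(\rho^{-n}\overline LY).
\end{equation}

We will need the decay rate at the endpoint of the interval in (F1).

\begin{lemma}\label{lmDecay}
If $F\in C^{1,\alpha}_{n+1/2}$, then $Z=\Delta_L^{-1}F$ satisfies
$|Z|\leq C\|F\|_{C^{1,\alpha}_{n+1/2}}\,\rho^n$.
\end{lemma}

\begin{proof}
Assume that $F$ has norm one and put $\beta=n-\frac12$. By (F1), $Z$ is bounded
in $C^{3,\alpha}_\beta$. Let $T$ be a smooth vector field on $\Mbar$ tangent to
$\partial M$. Then $[T,Z]\in C^{2,\alpha}_{\beta-1}$. Since $\mathcal L_Tg$ is
bounded with all its derivatives, $\Delta_L[T,Z]-\mathcal L_TF$ is bounded in
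$C^{0,\alpha}_\beta$, and so is $\mathcal L_TF$. By (F1), $[T,Z]$ is bounded in
$C^{2,\alpha}_\beta$.

Take boundary coordinates $(\rho,y)$ with $y$ constant along the gradient lines
of $\rho$. We have shown that the components $Z^j$ and $\partial_yZ^j$ are
$O(\rho^{n+1/2})$, together with their derivatives of order at most two with
respect to $\rho\partial_\rho$ and $\rho\partial_y$. So \eqref{eqDeltaBar} gives
\[
 \big(\gbar+(1-\tfrac2n)d\rho^2\big)_{ij}
 \big(\rho^2\partial_\rho^2-n\rho\partial_\rho\big)Z^j=O(\rho^{n+3/2}).
\]
Hence $\partial_\rho(\rho^{-n}\partial_\rho Z^j)=O(\rho^{-1/2})$. Two
integrations yield $Z^j=O(\rho^{n+1})$.
\end{proof}

We finally set up a rescaling. On $\bR^n$, let $\cH_0$ be the space of vector
fields $Y\in L^N$ with $\nabla Y\in L^2$, with the scalar product
$(Y,Z)=\int_{\bR^n}\<LY,LZ\>$. It is the completion of $C^\infty_c$. Let
$\fc_0$ be the space of Euclidean conformal Killing fields, which are
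polynomials of degree at most two. Given normal coordinates $y$ at a point of
$M$, put $x=y/r$ and $g_r=r^{-2}g$. In the coordinates $x$, the metric $g_r$ is
Euclidean up to $O(r^2)$ in $C^k_{loc}$. The inequality
$\|Y\|_{L^N}+\|\nabla Y\|_{L^2}\leq C\|Y\|$ is invariant under constant
rescaling of $g$. Therefore, as $r\to0$,
\begin{equation}\label{eqRescale}
 \parbox{0.85\textwidth}{fields $Y_r\in\cH$ with $\|Y_r\|_{g_r}\leq1$
 subconverge weakly in $W^{1,2}_{loc}(\bR^n)$ to some $Y\in\cH_0$ with
 $\|Y\|\leq1$.}
\end{equation}

\section{The limit equation and stable non-existence}\label{secLimit}
Set $\xi:=2\sqrt\kappa\,d\tau/\tau$. Large solutions of \eqref{eqCE} are
governed by the equation
\begin{equation}\label{eqLimit}
 \Delta_LW=\tfrac12\,|s\sigma+LW|\,\xi,\qquad s\geq0,\quad W\in C^1_\delta.
\end{equation}
For $s=0$ this is the limit equation of \cite{DGH,GicquaudSakovich}. If
$s\sigma=O(\rho^{n-1/2})$, repeated use of (F1) shows that
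$W\in C^1_{n-1/2}\subset\cH$. The next lemma adapts the blow-up argument of
\cite{DGH,Nguyen}.

\begin{lemma}\label{lmBlowUp}
Let $(\tau_k,\sigma_k)$ converge to $(\tau,\sigma)$ in
$C^1_\delta\times C^0_\delta$, let $t_k\geq0$, and let $(\phi_k,W_k)$ be a
solution for $(g,\tau_k,t_k\sigma_k)$. If $t_k+\sup\phi_k\to\infty$, then
\eqref{eqLimit} has a solution $(s,W)\neq(0,0)$. If $t_k$ is bounded, then
$s=0$.
\end{lemma}

\begin{proof}
Put $A_k=t_k\sigma_k+LW_k$ and $m_k=t_k+\sup|LW_k|$. If $\sup\phi_k>1$, the
supremum is attained, and \eqref{eqLich} at that point gives
$\sup\phi_k^N\leq C(1+m_k)$. So $m_k\to\infty$, and $W_k/m_k$ is bounded in
$X^{2,p}_\delta$ by (F1). Along a subsequence, $t_k/m_k\to s$ and
$W_k/m_k\to W\in C^1_\delta$ in $C^1_{\delta/2}$, with $s+\sup|LW|=1$.

The functions $\psi_k=m_k^{-1/N}\phi_k$ are uniformly bounded. With
$\epsilon_k=m_k^{-2/n}$, they solve
\[
 \epsilon_k\psi_k^{N+1}(-a\Delta\psi_k+\scal\,\psi_k)
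 +\kappa\tau_k^2\psi_k^{2N}=|A_k/m_k|^2.
\]
Fix $x\in M$ and let $x_k$ maximize $\psi_k-\epsilon_k^{-1/2}d(x,\cdot)^2$. Then
$x_k\to x$, $\psi_k(x)\leq\psi_k(x_k)$ and
$\Delta\psi_k(x_k)\leq C\epsilon_k^{-1/2}$. Hence
$\limsup\sqrt\kappa\,\tau\psi_k^N\leq|s\sigma+LW|$ at $x$. Minimizing
$\psi_k+\epsilon_k^{-1/2}d(x,\cdot)^2$ gives the opposite inequality for the
lower limit. We can now pass to the limit in \eqref{eqVector} by dominated
convergence.
\end{proof}

We say that $(g,\tau,\sigma)$ is \emph{stably unsolvable} if \eqref{eqCE} has no
solution and \eqref{eqLimit} with $s=0$ has only the zero solution. A solution
of \eqref{eqCE} is \emph{non-degenerate} if the linearized system has no
non-zero solution tending to zero at infinity. For degree theory applied to
\eqref{eqCE} on closed manifolds, see \cite{Anderson}.

\begin{proposition}\label{propStable}
Let $(g,\tau,\sigma)$ be stably unsolvable.
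\begin{enumerate}
\item[i.] There is no solution for seed data $(g,\tau',\sigma')$ with
$(\tau',\sigma')$ close to $(\tau,\sigma)$ in $C^1_\delta\times C^0_\delta$.
\item[ii.] For every TT-tensor $\sigma'$, the set of solutions for
$(g,\tau,\sigma')$ is compact. If they are all non-degenerate, their number is
even.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $u\in L^\infty(M)$, solve $\Delta_LW=\kappa u\,d\tau'$. Then solve
\eqref{eqLich} with mean curvature $\tau'$ and $A=\sigma'+LW$, and set
$\Psi_{\tau',\sigma'}(u)=\phi^N$. Solutions correspond to fixed points. The map
$u\mapsto LW$ is compact with values in $C^0_{\delta/2}$.

The linearization of \eqref{eqLich} in $\phi$ is
$\mathcal P=a(-\Delta+n)+O(\rho^{\delta/2})$. It is Fredholm of index zero from
$X^{2,p}_{\delta/2}$ to $X^{0,p}_{\delta/2}$, see \cite[Lemma 2.2]{Gicquaud} and
\cite[Appendix A]{GicquaudSakovich}. Moreover
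\[
 \mathcal P\phi=(N-2)\kappa\tau'^2\phi^{N-1}+(N+2)|A|^2\phi^{-N-1}>0,
\]
so $\mathcal P$ is injective by the maximum principle. By the implicit function
theorem, $\Psi$ is compact, continuous in $(u,\tau',\sigma')$ and $C^1$ in $u$.

If i. failed, we would have fixed points $u_k$ for data tending to
$(\tau,\sigma)$. They are bounded by Lemma \ref{lmBlowUp}, so they subconverge
to a fixed point of $\Psi_{\tau,\sigma}$, a contradiction. The same lemma bounds
the fixed points along the segment from $\sigma$ to $\sigma'$. So the
Leray--Schauder degree of $\mathrm{Id}-\Psi_{\tau,\sigma'}$ on large balls is
zero. A non-degenerate solution is isolated and has index $\pm1$, which gives
ii.
\end{proof}

\section{Solvability in a conformal class and constant mean curvature}
\label{secMain}
The main result of the paper is the following.

\begin{theorem}\label{thmA}
Let $(M,g)$ be asymptotically hyperbolic, and let $\tau>0$ be smooth with
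$\tau-n\in C^1_\delta$. The following two statements are equivalent:
\begin{enumerate}
\item[i.] $\tau\equiv n$;
\item[ii.] for every metric $g'$ conformal to $g$ and equal to $g$ outside a
compact set, and for every TT-tensor $\sigma'\in C^0_\delta$ of $g'$, the system
\eqref{eqCE} with seed data $(g',\tau,\sigma')$ has a solution.
\end{enumerate}
More precisely, if $\tau\not\equiv n$, there are such a metric $g'$ and a
TT-tensor $\sigma'=O(\rho^{n-1/2})$ for which $(g',\tau,t\sigma')$ is stably
unsolvable for all large $t$.
\end{theorem}

That i. implies ii. is immediate: take $W=0$ and use (F2). In the rest of this
section we assume that $\xi\not\equiv0$ and prove the last assertion, in six
steps. The first one takes place in $\bR^n$, with standard basis $(e_i)$.

For a compact set $S\subset\bR^n$ with smooth boundary and connected complement,
and a smooth field $V$ on $S$, let $V^S$ be the element of $\cH_0$ of least norm
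that equals $V$ on $S$. It is linear in $V$ and orthogonal to the fields that
vanish on $S$. Outside $S$ it solves
\begin{equation}\label{eqLame}
 \Delta Y+(1-\tfrac2n)\nabla\divg Y=0,
\end{equation}
is smooth up to $\partial S$, and tends to zero at infinity with its
derivatives.

\begin{step}[A Euclidean configuration]\label{stepModel}
There are a finite union $S$ of disjoint closed balls, a connected compact set
$\Lambda$ made of $S$ and finitely many smooth arcs, and $X_0\in\cH_0\setminus\{0\}$,
with the following properties.
\begin{enumerate}
\item[(a)] $(X_0,Y)=0$ whenever $Y\in\cH_0$ agrees on all of $S$ with one
element of $\fc_0$.
\item[(b)] $X_0$ is a limit in $\cH_0$ of fields $X\in C^\infty_c$ such that
$LX=0$ and $\<X,e_1\>=1$ at every point of $\Lambda$.
\end{enumerate}
\end{step}

\begin{proof}
Let $S_0$ be the closed unit ball. For $V\in\fc_0$, put
$\widetilde V=V-V^{S_0}$. We claim that $\widetilde V$ is not everywhere
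parallel to $e_1$ unless $V=0$. Assume that $\widetilde V=ve_1$. The other
components of $V$ are then polynomials tending to zero, so they vanish, and
$LV=0$ forces $V$ to be constant. The second component of \eqref{eqLame} reads
$\partial_2\partial_1v=0$ outside $S_0$. Every exterior point is joined to
infinity by a ray parallel to $e_2$ that avoids $S_0$, so $\partial_1v=0$. Using
rays parallel to $e_1$, we see that $\widetilde V=V$ outside $S_0$. As
$\widetilde V$ vanishes on $\partial S_0$, we get $V=0$.

Since $\fc_0$ is finite dimensional, there are points $z_1,\dots,z_m\notin S_0$
such that the linear forms $V\mapsto\<\widetilde V(z_j),e\>$, $e\perp e_1$, span
$\fc_0^*$. Let $S$ be the union of $S_0$ and of the closed balls of small radius
$\epsilon$ centered at the $z_j$. Choose $\chi\in C_c^\infty(\bR^n)$ equal to
$1$ on $S_0$, and put $T_{j,e}=\chi((\cdot-z_j)/\epsilon)\,e$.

We have $V^S-V^{S_0}=\widetilde V^S$. Comparison with a cutoff of $\widetilde V$
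shows that $\|\widetilde V^S\|^2=O(\epsilon^{n-2})$. So the fields
$\widetilde V^S(z_j+\epsilon\,\cdot)$ are bounded in $\cH_0$. Any weak limit
equals the constant $\widetilde V(z_j)$ on $S_0$ and solves \eqref{eqLame}
outside, so it is $(\widetilde V(z_j))^{S_0}$. Since $(V^{S_0},T_{j,e})=0$, we
obtain
\[
 \epsilon^{2-n}(V^S,T_{j,e})\longrightarrow
 \big((\widetilde V(z_j))^{S_0},e^{S_0}\big)=c_n\<\widetilde V(z_j),e\>,
\]
where the last equality, with $c_n>0$, comes from $O(n)$-invariance. Fix
$\epsilon$ so small that the forms $V\mapsto(V^S,T_{j,e})$, $e\perp e_1$, span
$\fc_0^*$. Some combination $T$ of these $T_{j,e}$ then satisfies
$(V^S,e_1^S+T)=0$ for all $V\in\fc_0$. The field $X_0=(e_1+T)^S$ has property
(a). On each ball of $S$ it is constant, with first component $1$.

Join $S_0$ to the other balls by disjoint smooth arcs that meet $S$ only at
their endpoints, and orthogonally. This defines $\Lambda$. Along an arc
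$\gamma(t)$ parametrized by arc length, choose a smooth $v(t)$ with
$\<v,e_1\>=1$ that is equal, near each end, to the value of $X_0$ on the
adjacent ball. For small $y\perp\dot\gamma(t)$, set
\[
 X_1(\gamma(t)+y)=v+\<\dot v,\dot\gamma\>y-\<\dot v,y\>\dot\gamma.
\]
On the arc, the differential of $X_1$ is
$\<\dot v,\dot\gamma\>\mathrm{Id}+\dot v\otimes\dot\gamma-\dot\gamma\otimes\dot v$,
so $LX_1=0$ there. Extend $X_1$ by constants near the balls and then to an
element of $C_c^\infty$. The field $X_0-X_1$ vanishes on $S$, and arcs have zero
capacity because $n\geq3$. So $X_0-X_1$ is a limit of fields in
$C^\infty_c(\bR^n\setminus\Lambda)$, which gives (b).
\end{proof}

We now fix the constants
\[
 c_\Lambda:=\sup\big\{\max_\Lambda|V|:\ V\in\fc_0,\ \|V^S\|\leq1\big\},\qquad
 C_*:=2c_\Lambda\|X_0\|,\qquad \theta:=\frac1{10(1+C_*)}.
\]
They do not depend on $g$ or $\tau$.

\begin{step}[Reduction to weak coupling]\label{stepHardy}
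After a conformal change of $g$ on a compact set, we have
\begin{equation}\label{eqHardy}
 \|\xi(Y)\|_{L^2}\leq\theta\|Y\|\qquad\text{for all }Y\in\cH.
\end{equation}
\end{step}

\begin{proof}
By \eqref{eqCovariance}, applied to $b^{2/n}g$, it suffices to find a smooth
$b>0$, equal to $1$ outside a compact set, such that
$\int b\,\xi(Y)^2\leq\theta^2\int b|LY|^2$.

We start from a local inequality. Let $Q$ be a small ball, or a small cube in a
fixed chart, of size $r$, lying in a fixed compact subset of a Riemannian
manifold. If $Q'\subset Q$ fills at least a fixed fraction of the volume of $Q$,
then
\begin{equation}\label{eqLocalKorn}
 \int_Q|Y|^2\leq C_1\Big(r^2\int_Q|LY|^2+\int_{Q'}|Y|^2\Big),
\end{equation}
with $C_1$ independent of $r$. Otherwise, rescaling and (F3) would produce a
non-zero polynomial field whose $L^2$-norm is arbitrarily small on sets of
measure bounded from below, which is absurd.

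Extend $\gbar$ across $\partial M$, and extend $Y\in C^\infty_c(M)$ by zero.
Cover $M_t$, with bounded overlap, by cubes $\{|\rho|<t\}\times Q_y$ of side
$2t$. Applying \eqref{eqLocalKorn} to $\gbar$, with $Q'=Q\cap\{\rho<0\}$, we get
for small $t$
\[
 \int_{M_t}|Y|^2_{\gbar}\,d\mu^{\gbar}
 \leq Ct^2\int_{M_t}|\overline LY|^2_{\gbar}\,d\mu^{\gbar}.
\]
Multiply by $t^{-n-2}$ and sum over $t=2^{-j}\epsilon$, $j\geq0$. In terms of
$g$, the result is
\[
 \int_{M_\epsilon}|Y|^2\leq C_0\int_{M_\epsilon}|LY|^2,
\]
with $C_0$ independent of the small number $\epsilon$. By density, this holds
for all $Y\in\cH$.

Fix $\epsilon$ so that $C_0|\xi|^2\leq\theta^2/4$ on $D_0:=M_\epsilon$. Since $M$
is connected, for small $r$ we can cover $M\setminus D_0$ by balls
$D_1,\dots,D_m$ of radius $r$, contained in a compact set independent of $r$,
such that $D_1\subset D_0$ and consecutive centers are at distance at most $r$.
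Then \eqref{eqLocalKorn} applies with $Q=D_j$ and $Q'=D_j\cap D_{j-1}$. Put
\[
 b_0=\sum_{j=0}^m\eta^j\,\mathbf 1_{D_j},\qquad E=\int b_0|LY|^2,\qquad
 \Sigma=\sum_{j=1}^m\eta^j\int_{D_j}|Y|^2.
\]
We get $\Sigma\leq C_1r^2E+C_1\eta(C_0E+\Sigma)$. For $r$ and $\eta$ small, this
gives $\sup|\xi|^2\,\Sigma\leq\theta^2E/4$, and hence
$\int b_0\,\xi(Y)^2\leq\frac12\theta^2E$.

It remains to smooth $b_0$. Let $b_k\to b_0$ a.e., where the $b_k$ are smooth,
equal to $1$ outside a compact set, and bounded above and below by fixed
positive constants. Assume that
$\int b_k\xi(Y_k)^2>\theta^2$ and $\int b_k|LY_k|^2=1$ for all $k$. The map
$Y\mapsto\xi(Y)$ is compact from $\cH$ to $L^2$, since $\xi$ tends to zero at
infinity. So a weak limit $Y$ of $Y_k$ satisfies $\int b_0\,\xi(Y)^2\geq\theta^2$
and $\int b_0|LY|^2\leq1$, a contradiction. Thus $b=b_k$ works for some $k$.
\end{proof}

From now on $g$ satisfies \eqref{eqHardy}.

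\begin{step}[Placing the configuration in $M$]\label{stepDevice}
There are a bounded Lipschitz domain $U\subset M$ and $X\in C^\infty_c(M,TM)$,
with $\|X\|=1$, such that
\begin{equation}\label{eqDeviceA}
 |LX|<\tfrac12\xi(X)\ \text{ on }U,\qquad \int_U|LX|^2\leq\tfrac12\|X\|^2,
\end{equation}
and such that every $V\in\cH$ with $LV=0$ on $U$ satisfies
\begin{equation}\label{eqDeviceB}
 |(X,V)|\leq\theta\|X\|\|V\|,\qquad
 \|X\|\,|\xi(V)|\leq C_*\|V\|\,\xi(X)\ \text{ on }U.
\end{equation}
\end{step}

\begin{proof}
These conditions are unchanged when $X$ or $g$ is multiplied by a positive
constant. So we may ignore the normalization and work with $g_r$. Choose $X$ as
in Step \ref{stepModel}(b), with $\|X-X_0\|\leq\frac\theta4\|X_0\|$ in $\cH_0$.
Center the normal coordinates at a point where $\xi$ is a positive multiple of
$dy^1$, and regard $X$ as a field on $M$ through $x=y/r$. Then
$\xi=cr(dx^1+O(r))$ with $c>0$. On $\Lambda$ we have $\xi(X)=cr+O(r^2)$, while
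$|LX|=O(r^2)$. So for small $r$, \eqref{eqDeviceA} holds on the Euclidean
$\epsilon_r$-neighborhood $U_r$ of $\Lambda$, provided $\epsilon_r\leq r$ is
small enough. This neighborhood is a Lipschitz domain.

Assume that \eqref{eqDeviceB} fails along a sequence $r\to0$, for fields $V_r$
with $\|V_r\|_{g_r}=1$ that are conformal Killing on $U_r$. Let $V\in\cH_0$ be a
weak limit as in \eqref{eqRescale}. By interior estimates, $V_r$ converges
smoothly inside $S_0$ to some $V_0\in\fc_0$. By (F4), $\partial^3V_r$ is bounded
on $U_r$ by $O(r^2)$ times the 2-jet of $V_r$. Every point of $U_r$ is joined to
the origin by a path in $U_r$ of uniformly bounded length. Hence
$\sup_{U_r}|V_r-V_0|\to0$.

It follows that $V=V_0$ on $S$. By Step \ref{stepModel}(a),
\[
 \lim|(X,V_r)_{g_r}|=|(X-X_0,V)|\leq\tfrac\theta4\|X_0\|<\theta\|X\|.
\]
Also $\|V_0^S\|\leq\|V\|\leq1$, so
$\limsup\,\sup_{U_r}|\xi(V_r)|/\xi(X)\leq c_\Lambda$, and
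$c_\Lambda\|X\|<C_*$. Thus \eqref{eqDeviceB} holds for small $r$, a
contradiction.
\end{proof}

For a measurable function $\cN:M\to[0,1]$, which plays the role of the lapse,
consider the following problem in $(s,A,W)\in[0,\infty)\times L^2\times\cH$:
\begin{equation}\label{eqLapse}
 \cN(A-sLX)=LW,\qquad
 \int\<A,LY\>=-\int|A|\,\xi(Y)\quad\text{for all }Y\in\cH.
\end{equation}
Call $\cN$ \emph{obstructive} if all solutions have $s=0$ and $A=0$. Put
$O=M\setminus U$.

\begin{step}\label{stepRigid}
The function $\mathbf 1_O$ is obstructive.
\end{step}

\begin{proof}
Here $LW=0$ on $U$ and $A=sLX+LW$ on $O$. Put $w=\|W\|$ and
$J=\int_U|A|\xi(X)\geq0$, and note that $\|A\|_{L^2(O)}\leq s+w$. Taking $Y=X$ in
\eqref{eqLapse} gives
\[
 s\int_O|LX|^2+(W,X)+\int_U\big(\<A,LX\>+|A|\xi(X)\big)=-\int_O|A|\xi(X).
\]
By \eqref{eqHardy}, \eqref{eqDeviceA} and \eqref{eqDeviceB}, this implies
$\frac12(s+J)\leq\theta w+\theta(s+w)$. Taking $Y=W$ gives
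\[
 s(X,W)+w^2=-\int_O|A|\xi(W)-\int_U|A|\xi(W),
\]
whence $w\leq\theta s+\theta(s+w)+C_*J$. So $w\leq4\theta s+2C_*J$, and
\[
 s+J\leq(2\theta+16\theta^2)s+8\theta C_*J\leq\tfrac45(s+J).
\]
Therefore $s=J=w=0$. Since $\xi(X)>0$ on $U$, we conclude that $A=0$.
\end{proof}

\begin{step}\label{stepSmooth}
There is a smooth positive obstructive $\cN$ that equals $1$ outside a compact
set.
\end{step}

\begin{proof}
Let $\cN_k\to\cN$ a.e., and let $(s_k,A_k,W_k)$ solve \eqref{eqLapse} for
$\cN_k$, with $s_k+\|A_k\|_{L^2}=1$. Put $D_k=A_k-s_kLX$. Along a subsequence,
$s_k\to s$, $D_k\rightharpoonup D$ in $L^2$ and $W_k\rightharpoonup W$ in $\cH$,
with $\cN D=LW$. If $D_k\to D$ strongly, we can pass to the limit in
\eqref{eqLapse}, and $\cN$ is not obstructive.

If $Y_k\rightharpoonup Y$ in $\cH$, then $\xi(Y_k-Y)\to0$ in $L^2$. Testing
\eqref{eqLapse} against $Y_k-Y$, we find
\begin{equation}\label{eqDivCurl}
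 \int\<D_k,LY_k\>\longrightarrow\int\<D,LY\>.
\end{equation}
For $Y_k=W_k$ this reads $\int\cN_k|D_k|^2\to\int\cN|D|^2$. So
$\sqrt{\cN_k}D_k\to\sqrt{\cN}D$ strongly in $L^2$.

Take first $\cN_k=\mathbf 1_O+k^{-1}\mathbf 1_U$. Then $D_k\to D$ strongly on
$O$. On $U$ we have $D_k=L(kW_k)$. By (F3) and Sobolev extension, there is a
bounded sequence $Y_k\in\cH$ with $LY_k=D_k$ on $U$. Applying \eqref{eqDivCurl}
to it, and subtracting the integrals over $O$, we get
$\int_U|D_k|^2\to\int_U|D|^2$. So $D_k\to D$ strongly on $M$, which contradicts
Step \ref{stepRigid}. Hence $\mathbf 1_O+\eta\mathbf 1_U$ is obstructive for some
$\eta\in(0,1)$.

Now approximate this function a.e. by smooth $\cN_k:M\to[\eta,1]$ that equal
$1$ outside a compact set. Strong convergence of $\sqrt{\cN_k}D_k$ implies that
of $D_k$. So $\cN_k$ is obstructive for large $k$.
\end{proof}

\begin{step}
Let $\psi=\cN^{-1/N}$ and $g'=\psi^{N-2}g$. Let
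$\sigma'=\psi^{-2}LX+L'W_0$, where $W_0\in C^{2,\alpha}_{n-1/2}$ is given by
(F1) so that $\divg'\sigma'=0$. Then $(g',\tau,t\sigma')$ is stably unsolvable
for all large $t$.
\end{step}

\begin{proof}
Let $(s,W')$ solve \eqref{eqLimit} for $(g',\tau,\sigma')$. Then $W'\in\cH$.
Put
\[
 A=\psi^2(s\sigma'+L'W')=sLX+\cN^{-1}L(sW_0+W').
\]
By \eqref{eqCovariance}, $\divg A=\frac12|A|\xi$ with respect to $g$. So
$(s,A,sW_0+W')$ solves \eqref{eqLapse}. Step \ref{stepSmooth} gives $s=0$ and
$A=0$, hence $W'=0$. By Lemma \ref{lmBlowUp}, there is no solution for
$(g',\tau,t\sigma')$ when $t$ is large. This completes the proof of Theorem
\ref{thmA}.
\end{proof}

\section{Non-existence for a fixed metric}\label{secFixed}
We now keep $g$ and $\sigma$ fixed and vary the mean curvature. We first give a
criterion for non-existence, and then verify it in three situations.

For $\Theta\in L^p$ with support in a compact set $K$, let $Y_\Theta\in\cH$ be
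the weak solution of $\Delta_LY_\Theta=\divg\Theta$. Elliptic regularity bounds
$Y_\Theta$ in $W^{1,p}_{loc}(M)$ and in $C^k_{loc}(M\setminus K)$ by
$\|\Theta\|_{L^p}$. Lemma \ref{lmDecay}, applied to $Y_\Theta$ cut off to a
neighborhood of infinity, then gives
\begin{equation}\label{eqYTheta}
 |Y_\Theta|\leq C_K\|\Theta\|_{L^p}\,\rho^n,
\end{equation}
and the same decay for $\nabla Y_\Theta$. So for $W\in C^1_\delta$ with
$\Delta_LW$ bounded, we may integrate by parts:
\begin{equation}\label{eqDuality}
 \int\<LW,\Theta\>=\int\<LW,LY_\Theta\>=-2\int\<\Delta_LW,Y_\Theta\>.
\end{equation}

Let $f\in C^1_\delta$ be smooth, non-negative and not identically zero. A
\emph{test tensor} for $f$ is a smooth tensor $B$, with compact support in
$\{df\neq0\}$, such that
\begin{equation}\label{eqTest}
 df(Y_B)\geq c\,\omega\,|df|\ \text{ on }M,\qquad
 \omega:=\rho^n\min\{1,d(\cdot,P)\},
\end{equation}
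for some $c>0$ and some finite set $P$ of critical points of $f$.

\begin{proposition}\label{propCriterion}
Let $B$ be a test tensor for $f$, with support $K$, and let $\epsilon>0$. There
is $\lambda_0$ such that $(g,ne^{\lambda f},\sigma)$ is stably unsolvable for
all $\lambda\geq\lambda_0$ and all TT-tensors $\sigma$ satisfying
\begin{equation}\label{eqCone}
 \int\<\sigma,B\>\leq-\epsilon\sup_K|\sigma|.
\end{equation}
\end{proposition}

\begin{proof}
Put $X=Y_B$ and $\tau=ne^{\lambda f}$, with $\lambda\geq1$. Constants below do
not depend on $\lambda$, on $\sigma$ or on the solution.

If $W$ solves \eqref{eqLimit} with $s=0$, then \eqref{eqDuality} gives
$2\sqrt\kappa\,\lambda\int|LW|\,df(X)\leq C\int_K|LW|$. Since $df(X)$ is
non-negative, and positive on $K$, the left-hand side vanishes for large
$\lambda$. Then $|LW|\,df=0$ by \eqref{eqTest}, so $\Delta_LW=0$ and $W=0$.

Assume now that $(\phi,W)$ solves \eqref{eqCE}, and put
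\[
 A=\sigma+LW,\qquad S=\sup_K|\sigma|,\qquad I=2\kappa\int\phi^Nd\tau(X)\geq0.
\]
We write $\|A\|_q=(\int_K|A|^q)^{1/q}$ for $q>0$. By \eqref{eqDuality},
\begin{equation}\label{eqIdentity}
 \int\<A,\Theta\>=\int\<\sigma,\Theta\>-2\kappa\int\phi^Nd\tau(Y_\Theta).
\end{equation}
The choice $\Theta=B$ gives
\begin{equation}\label{eqE1}
 I-\int\<\sigma,B\>\leq C\|A\|_1.
\end{equation}
We need three more estimates.

\emph{Higher integrability of $A$.} The map $\Theta\mapsto Y_\Theta|_P$ is
continuous on $L^p(K)$ and has finite rank. Bounded tensors are dense, so
finitely many of them are mapped to a basis of its range. Hence each
$\Theta\in L^p(K)$ splits as $\Theta'+\Theta''$, with $Y_{\Theta'}|_P=0$ and
$\|\Theta'\|_{L^p}+\|\Theta''\|_{L^\infty}\leq C\|\Theta\|_{L^p}$. By
\eqref{eqYTheta} and the $C^1$ bound near $P$, we have
$|Y_{\Theta'}|\leq C\|\Theta\|_{L^p}\,\omega$. So \eqref{eqTest} gives
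$|d\tau(Y_{\Theta'})|\leq C\|\Theta\|_{L^p}\,d\tau(X)$. Using \eqref{eqIdentity}
for $\Theta'$, we obtain by duality, with $p'=p/(p-1)>1$,
\begin{equation}\label{eqE2}
 \|A\|_{p'}\leq C(\|A\|_1+S+I).
\end{equation}

\emph{A bound on $A$ from the Lichnerowicz equation.} For $\chi\in C_c^\infty$,
multiply \eqref{eqLich} by $\chi^2/\phi$ and integrate. Since
$-\int\chi^2\Delta\phi/\phi\leq\int|d\chi|^2$, we get
\[
 \int\chi^2|A|^2\phi^{-N-2}\leq\int\big(a|d\chi|^2+\scal\,\chi^2\big)
 +\kappa\int\chi^2\tau^2\phi^{N-2}.
\]
Fix a cutoff $\zeta$ equal to $1$ on $K$, with compact support
$K'\subset\{df\neq0\}$. As $f\geq0$, we have $m:=\min_{K'}f>0$. Take
$\chi=\zeta\tau^{-\kappa}$ and put $v=\tau\phi^N$. Since $N+2=2\kappa N$, the
inequality becomes
\[
 \int\zeta^2|A|^2v^{-2\kappa}\leq C\lambda^2e^{-2\kappa m\lambda}
 +\kappa\int\zeta^2v^{2/n}.
\]
Now $|A|^{2/n}\leq|A|^2v^{-2\kappa}+v^{2/n}$, as one sees by comparing $|A|$ with
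$v$. Also $I\geq c\lambda\int_{K'}v$ by \eqref{eqTest}. H\"older's inequality
then gives
\begin{equation}\label{eqE3}
 \|A\|_{2/n}\leq C\big(I/\lambda+\lambda^ne^{-(n-1)m\lambda}\big).
\end{equation}

For every $\eta>0$ we have the interpolation inequality
$\|A\|_1\leq\eta\|A\|_{p'}+C_\eta\|A\|_{2/n}$. Insert \eqref{eqE2} and
\eqref{eqE3} into it, and then use \eqref{eqE1}. Choosing first $\eta$ small and
then $\lambda$ large, we arrive at
\begin{equation}\label{eqKey}
 \tfrac12I-\int\<\sigma,B\>\leq\epsilon S+C_\epsilon\lambda^ne^{-(n-1)m\lambda}.
\end{equation}

\emph{A lower bound on $I$.} Put $t=m/4$, and define $c_\lambda\in(0,1)$ by
$n^2e^{2\lambda t}c_\lambda^{N-2}=1$. Wherever $f<t$ and $\phi\leq c_\lambda$,
Equation \eqref{eqLich} gives
\begin{equation}\label{eqSuper}
 a\Delta\phi\leq(\scal+1)\phi.
\end{equation}
Choose $\rho_0$ so that $f<t$, $\scal<-1$ and $\Delta\rho<0$ on $M_{\rho_0}$.
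This is possible since $\Delta\rho=-(n-2)\rho+O(\rho^2)$. The function
$\phi-c_\lambda(1-\rho/\rho_0)$ is positive on $\{\rho=\rho_0\}$ and near
infinity. At a negative minimum in $M_{\rho_0}$ we would have $\phi<c_\lambda$
and $\Delta\phi>0$, against \eqref{eqSuper}. So $\phi\geq c_\lambda/2$ on
$M_{\rho_0/2}$.

Let $E$ be a component of $\{f<t\}$ that meets $M_{\rho_0/2}$. As $E\neq M$, the
function $f$ is not constant on $E$, so $E$ contains a closed ball on which
$df\neq0$. By \eqref{eqSuper}, $\min\{1,\phi/c_\lambda\}$ is a weak supersolution
on $E$ of the fixed operator $-a\Delta+\sup|\scal|+1$. The weak Harnack
inequality gives $\phi\geq c\,c_\lambda$ on that ball. Hence
\[
 I\geq c\,c_\lambda^N\geq c'e^{-nm\lambda/4}.
\]
For large $\lambda$, this is incompatible with \eqref{eqCone} and \eqref{eqKey}.
\end{proof}

Whether test tensors exist for a defining function depends on the conformal
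Killing fields, through the following rigidity statement. It is in the spirit of
the Ferrand--Obata theorem, and the use of negative scalar curvature in its
proof follows Schoen \cite{Schoen}. We denote by $\nu$ the inward
$\gbar$-unit normal to $\partial M$.

\begin{lemma}\label{lmRigidity}
Assume that some non-zero $V\in\fc$ satisfies $V=h\nu$ on $\partial M$, with
$h\geq0$. Then $(M,g)$ is conformally diffeomorphic to hyperbolic space.
\end{lemma}

\begin{proof}
By (F4), the set $\{h>0\}$ is dense in $\partial M$. The tangential part of
$\overline LV=0$ then shows that $\partial M$ is umbilic. The flow $\Phi_t$ of
$V$, $t\geq0$, consists of conformal embeddings of $\Mbar$ into itself that
preserve $M$. The image $\Phi_1(\Mbar)$ misses $\{h>0\}$. So
$D=M\setminus\Phi_1(\Mbar)$ is a non-empty open set, and the sets $\Phi_k(D)$,
$k\in\mathbb N$, are pairwise disjoint.

We may assume that $\gbar$ has negative scalar curvature $\overline R$ on
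$\Mbar$. Indeed, it suffices to multiply $\gbar$ by $e^{Cy}$, with
$\Delta_{\gbar}y=1$ and $C$ large. Write $\Phi_k^*\gbar=w_k^{N-2}\gbar$, so that
\[
 -a\Delta_{\gbar}w_k+\overline Rw_k=(\overline R\circ\Phi_k)\,w_k^{N-1}.
\]
By the Keller--Osserman estimate, the $w_k$ are locally uniformly bounded in $M$.
Since $\int_Dw_k^Nd\mu^{\gbar}\to0$, Harnack's inequality shows that $w_k\to0$
locally uniformly in $M$. This has two consequences. First, the Weyl tensor (the
Cotton tensor if $n=3$) vanishes, since its norm at $x$ is a positive power of
$w_k(x)$ times its norm at $\Phi_k(x)$. Second, $\Phi_k$ maps any compact subset
of $M$ to a set whose $\gbar$-diameter tends to zero. As $\Phi_k$ is homotopic to
the identity, $\Mbar$ is contractible, and so $\partial M$ is connected.

We therefore have a developing map $\dev:\Mbar\to S^n$. It is a conformal
immersion up to the boundary, being obtained from a flat connection that is
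smooth on $\Mbar$. It is injective on sets of small diameter, and
$\dev\circ\Phi_k$ differs from $\dev$ by a M\"obius transformation. So $\dev$ is
injective on $M$. The boundary is compact, connected and umbilic, so it is mapped
onto a round hypersphere $\Sigma$. If a point of $M$ had the same image as a
point of $\partial M$, two nearby points of $M$ would have the same image. Hence
$\dev(M)$ misses $\Sigma$. Being connected, open and closed in
$S^n\setminus\Sigma$, it is a round ball.
\end{proof}

\begin{theorem}\label{thmB}
Let $(M,g)$ be asymptotically hyperbolic and not conformally diffeomorphic to
hyperbolic space. Let $\rho$ be a defining function that is a Morse function, and
let $\gamma\geq\delta$. Let $\sigma$ be a TT-tensor that is either zero or not of
the form $LV$ for any vector field $V$ on $M$. Then there is $\lambda_0$ such
that $(g,n\exp(\lambda\rho^\gamma),t\sigma)$ is stably unsolvable for all
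$\lambda\geq\lambda_0$ and all $t\in\bR$.
\end{theorem}

Tensors of the form $LV$ are orthogonal to all compactly supported TT-tensors,
and non-zero ones exist by \cite{Delay}. So the excluded tensors lie in a proper
closed subspace, and no compactly supported $\sigma$ is excluded.

\begin{proof}
By Proposition \ref{propCriterion}, applied to $\pm\sigma$, it suffices to find a
test tensor $B$ for $f=\rho^\gamma$, with $\int\<\sigma,B\><0$ in case
$\sigma\neq0$. Let $P$ be the critical set of $\rho$, which is a finite subset of
$M$.

Let $\Xbar$ be a smooth vector field on $\Mbar$ and put $X_0=\rho^{n+1}\Xbar$.
The tensor $\rho^{-n}\overline LX_0$ is smooth on $\Mbar$. So by
\eqref{eqDeltaBar}, $F_0:=\Delta_LX_0$ belongs to $C^{1,\alpha}_{n+1}$, and for
$V\in\fc$
\begin{equation}\label{eqFlux}
 \int F_0(V)=-(n+1)\int_{\partial M}\Big[\<\Xbar,V\>_{\gbar}
 +\big(1-\tfrac2n\big)\<\Xbar,\nu\>_{\gbar}\<V,\nu\>_{\gbar}\Big].
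\end{equation}
As $\Xbar|_{\partial M}$ ranges over the fields with $\<\Xbar,\nu\>_{\gbar}>0$,
these linear forms in $V$ fill a convex subset of $\fc^*$. If it missed $0$, there
would be $V\neq0$ for which the boundary integral is always non-negative. The
tangential part of $\Xbar$ is arbitrary, so $V$ would be normal to $\partial M$,
and then $\<V,\nu\>_{\gbar}\geq0$. Lemma \ref{lmRigidity} rules this out. We can
therefore fix $\Xbar|_{\partial M}$, pointing strictly inward, so that $F_0$
annihilates $\fc$.

Near each point of $P$, we take for $X_0$ a local solution of $\Delta_LX_0=0$ with
the same 1-jet as $\nabla\rho$. Such a solution exists. Indeed, solutions of the
Dirichlet problem on small balls with affine boundary values converge in $C^1$,
after rescaling, to these affine fields. So the linear map that sends a local
solution to its 1-jet is onto. Patching with $\nabla\rho$ by a partition of unity,
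we obtain $X_0$ such that
\begin{equation}\label{eqGradientLike}
 X_0|_P=0,\qquad d\rho(X_0)\geq c\,\omega\,|d\rho|,\qquad F_0=0\ \text{ near }P.
\end{equation}

Pairing with $\fc$ is continuous on $C^{1,\alpha}_{n+1/2}$. Cutting $F_0$ off near
infinity and making a small finite dimensional correction, we see that $F_0$ is a
limit in this space of 1-forms in $C^\infty_c(M\setminus P)$ that annihilate $\fc$.

Assume that $\sigma\neq0$, and consider the map
$B\mapsto(\divg B,\int\<\sigma,B\>)$ on $C^\infty_c(M\setminus P)$. A continuous
functional that annihilates its range is a pair $(V,c)$, where $V$ is a
distribution with $LV=2c\sigma$ on $M\setminus P$. By ellipticity and (F4), $V$ is
smooth and extends to $M$. So $c=0$ and $V\in\fc$. The Hahn--Banach theorem now
provides $B_k\in C^\infty_c(M\setminus P)$ with
\[
 \divg B_k\to F_0\ \text{ in }C^{1,\alpha}_{n+1/2},\qquad \int\<\sigma,B_k\>\to-1.
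\]
If $\sigma=0$, the same argument without the second component gives the first
limit.

By (F1) and Lemma \ref{lmDecay}, $Y_{B_k}\to X_0$ in $C^1_{loc}$ and
$\sup\rho^{-n}|Y_{B_k}-X_0|\to0$. Choose finitely many tensors in
$C^\infty_c(M\setminus P)$ whose images form a basis of the range of
$B\mapsto Y_B|_P$. Subtracting from $B_k$ a combination of them, with coefficients
tending to zero, we may assume that $Y_{B_k}|_P=0$. Then
$|Y_{B_k}-X_0|\leq o(1)\,\omega$. By \eqref{eqGradientLike}, $B_k$ is the required
test tensor for large $k$.
\end{proof}

\begin{theorem}\label{thmC}
Let $(M,g)$ be any asymptotically hyperbolic manifold, $\sigma$ any TT-tensor and
$\mathcal O\subset M$ a non-empty open set. There is a smooth $\tau\geq n$, equal
to $n$ outside a compact subset of $\mathcal O$, such that $(g,\tau,t\sigma)$ is
stably unsolvable for all $t\geq0$.
\end{theorem}

\begin{proof}
We build a test tensor in $\bR^n$ from an ellipsoidal inclusion, a classical
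object in elasticity \cite{Eshelby}, and then shrink it. Let
$h=1-2x_1^2-x_2^2-\dots-x_n^2$ and $\Omega=\{h>0\}$, with outward unit normal
$\mathbf n$. Let $Z=x^{\overline\Omega}$ be the extension of least norm of the
dilation field $x$. Let $T$ be the tangential part of $LZ(\mathbf n,\cdot)$ on
$\partial\Omega$, computed from the outside.

We claim that $T\not\equiv0$. Since $Z-x$ vanishes on $\partial\Omega$, $T$ is the
tangential part of $\partial_{\mathbf n}(Z-x)$. If $T\equiv0$, then $dZ^\flat=0$ on
$\partial\Omega$. By \eqref{eqLame}, $dZ^\flat$ is harmonic outside $\Omega$, so it
vanishes there, and \eqref{eqLame} then gives $\divg Z=0$ there. Thus $Z$ is
curl-free on $\bR^n$ with $\divg Z=n\mathbf 1_\Omega$, so it is the gradient of a
Newtonian potential of $\Omega$. It follows that
$\partial_1Z^1(0)-\partial_2Z^2(0)$ is a non-zero multiple of
\[
 \mathrm{p.v.}\int_\Omega\frac{x_2^2-x_1^2}{|x|^{n+2}}\,dx
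 =\frac14\int_{S^{n-1}}(x_2^2-x_1^2)\log\frac{1+x_2^2}{1+x_1^2}>0.
\]
This is impossible since $Z=x$ in $\Omega$.

Choose $c_0$ so that $\int_{\partial\Omega}LZ(\mathbf n,-x+c_0T)=0$. Outside
$\Omega$, let $X_0$ be the decaying solution of \eqref{eqLame} with boundary value
$-x+c_0T$. We have $dh(X_0)>0$ on $\partial\Omega$. So we can extend $X_0$ smoothly
to $\Omega$ in such a way that $X_0=-x$ near the origin, $X_0$ is invariant under
the coordinate reflections, and
\begin{equation}\label{eqSink}
 dh(X_0)\geq c|x|^2\quad\text{on }\{h\geq-2\epsilon\}
\end{equation}
for some $\epsilon>0$. The form $F_0=\Delta_LX_0$ is supported in
$\overline\Omega\setminus\{0\}$, and
\[
 \int_{\bR^n}F_0(x)=\int_{\bR^n}F_0(Z)=-\tfrac12(X_0,Z)
 =\int_{\partial\Omega}LZ(\mathbf n,X_0)=0.
\]
The average of an element of $\fc_0$ under the group of coordinate reflections is
a multiple of $x$. So $F_0$ annihilates $\fc_0$. Let $D$ be the set
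$\{h>-\epsilon\}$ with a small closed ball around the origin removed, so that
$\supp F_0\subset D$. Its conformal Killing fields are those of $\fc_0$. By the
Hahn--Banach theorem, as in the previous proof, there is $B\in C^\infty_c(D)$ for
which the Euclidean field $Y_B$ is as close as we wish to $X_0$ in $C^1_{loc}$.
After a small perturbation, we may assume that $\int_{\bR^n}B\,dx\neq0$.

If $\sigma\equiv0$ on $\mathcal O$, take any normal coordinates centered in
$\mathcal O$. Otherwise, center them at a point $o\in\mathcal O$ with
$\sigma(o)\neq0$, and rotate them so that $\<\sigma(o),\int_{\bR^n}B\,dx\><0$. This
is possible because $O(n)$ acts irreducibly on trace-free symmetric matrices: as a
function on $O(n)$, the pairing has mean zero and is not identically zero.

Let $B_r$ be the $g$-trace-free part of $B$, regarded as a tensor on $M$ through
$x=y/r$. By \eqref{eqRescale} and elliptic regularity, the field $Y_{B_r}$,
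computed for $g_r$, tends to $Y_B$ in $C^1_{loc}(\bR^n)$. So for small $r$ it is
$C^1$-close to $X_0$ on a large ball, and it has a zero $x_0$ close to the origin.
By \eqref{eqSink}, the function $\widetilde h=h(\cdot-x_0)+2\epsilon$ satisfies
\[
 d\widetilde h(Y_{B_r})\geq\tfrac c2|x-x_0|^2\ \text{ on }\{\widetilde h\geq0\},
 \qquad \overline D\subset\{\widetilde h>0\}\setminus\{x_0\}.
\]
Let $f=\exp(-1/\widetilde h)$ where $\widetilde h>0$, and $f=0$ elsewhere. Passing
from $g_r$ to $g$ only multiplies $Y_{B_r}$ by a positive constant. So $B_r$ is a
test tensor for $f$, with $P=\{x_0\}$. For small $r$, either $\sigma$ vanishes on
its support or $\int\<\sigma,B_r\><0$. Proposition \ref{propCriterion} concludes the
proof.
\end{proof}

The same method applies to closed manifolds, in every Yamabe class.

\begin{theorem}\label{thmD}
Let $(M,g)$ be a closed connected manifold of dimension $n\geq3$ without non-zero
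conformal Killing fields. Let $\sigma\not\equiv0$ be a smooth TT-tensor and let
$\tau>1$ be a Morse function. Then \eqref{eqCE} with seed data
$(g,\tau^\lambda,\sigma)$ has no solution when $\lambda$ is large.
\end{theorem}

\begin{proof}
Put $f=\log\tau>0$ and replace $\rho$ by $1$ in \eqref{eqYTheta} and
\eqref{eqTest}. The operator $\Delta_L$ is invertible, and $\sigma$ is not of the
form $LV$, since it is orthogonal to all such tensors. Choose $X_0$ with
$\Delta_LX_0=0$ near the critical points of $f$, with the same 1-jet as $\nabla f$
at these points, and with $df(X_0)>0$ elsewhere. The Hahn--Banach argument in the
proof of Theorem \ref{thmB} then gives a test tensor $B$ for $f$ with
$\int\<\sigma,B\><0$. The derivation of \eqref{eqKey} applies unchanged to the mean
curvature $e^{\lambda f}$. As $I\geq0$, this inequality fails when $\epsilon$ is
small and $\lambda$ is large.
\end{proof}

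\end{document}
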